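\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,framed}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tn}{\mathrm{tan}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}
\title[Dynamical Stability of Subsonic Euler Flows in Ducts]{Dynamical Stability and Instability of Subsonic Compressible Euler Flows with Mass-Additions in Multidimensional Straight Ducts}
\author{Claude}
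\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent full Euler equations with a mass source in two- and three-dimensional rectangular ducts. Total enthalpy, entropy and tangential velocity are given at the entrance, and pressure at the exit. The unidimensional stationary subsonic flows fall into three regimes. Without a source, small perturbations of any uniform subsonic flow, with vorticity and entropy, stay smooth for all time although there is no interior damping. They decay at an algebraic rate which is optimal for the linearized problem. If mass is added, the flow and all nearby multidimensional stationary flows are exponentially stable, provided no eigenvalue lies in the closed right half-plane. For adiabatic exponents $\gamma\le3$ we verify this whenever the mass flux grows by at most one half along the duct. If mass is absorbed, the flow is always nonlinearly unstable, however weak the absorption and however short the duct.
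\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper asks whether a stationary subsonic flow through a straight duct survives small time-dependent disturbances. Mass may be added to the gas, as in a combustion chamber, or withdrawn from it. Following Gao and Yuan \cite{GY}, we use the model
\begin{equation}\label{euler}
\begin{cases}
\p_t\rho+\di(\rho\bu)=\lambda m\rho,\\
\p_t(\rho\bu)+\di(\rho\bu\otimes\bu)+\nabla p=0,\\
\p_t(\rho E-p)+\di(\rho E\bu)=0.
\end{cases}
\end{equation}
Here $\rho,\bu,p$ are density, velocity and pressure, $m$ is a positive function of position, and $\lambda\in\mathbb R$. For $\lambda=0$ this is the usual full Euler system. The gas is polytropic with exponent $\gamma>1$. Its sound speed, total enthalpy and normalized entropy are given by
\[
c^2=\frac{\gamma p}{\rho},\qquad E=\frac{|\bu|^2}2+\frac{c^2}{\gamma-1},\qquad S=\ln\frac{p^{1/\gamma}}{\rho}.
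\]

Let $d\in\{2,3\}$, $\mathbb T=(\mathbb R/2\pi\mathbb Z)^{d-1}$ and $\Omega=\{(x,y):0<x<l,\ y\in\mathbb T\}$. We write $\bu=(u,v)$ with $v\in\mathbb R^{d-1}$, and $U=(p,u,v,S)$. On the entrance $\Sigma_0=\{x=0\}$ and the exit $\Sigma_l=\{x=l\}$ we impose the conditions of \cite{GY}:
\begin{equation}\label{bc}
E=E_0,\quad S=S_0,\quad v=v_0\quad\text{on }\Sigma_0;\qquad p=p_l\quad\text{on }\Sigma_l.
\end{equation}
A flow is called \emph{symmetric} if, for each $i$, $v_i$ is odd in $y_i$ and the other components of $U$ are even in $y_i$. Symmetric data give symmetric solutions, and these are flows in the duct $(0,l)\times(0,\pi)^{d-1}$ with the slip condition on the lateral walls. Solid walls are treated by this reflection, as in \cite{GY}.

A \emph{background solution} is a smooth stationary solution $U_b(x)$ on $[0,l]$ with $v_b=0$ and Mach number $M_b=u_b/c_b\in(0,1)$, for a smooth $m=m_b(x)>0$. Gao and Yuan proved, for $d=2$ and $\lambda$ outside a countable set, that $U_b$ persists as a \emph{stationary} solution when the data are perturbed. Whether such a flow can be observed is a question about the evolution.

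\begin{framed}
\noindent\underline{Problem I}: If $U(0)$ is close to a background solution, does \eqref{euler}--\eqref{bc} have a classical solution for all $t>0$, and does it converge to a stationary flow?
\end{framed}

Fix an integer $s\ge6$. By a solution we mean one in $\bigcap_{j=0}^sC^j([0,T];H^{s-j}(\Omega))$. Initial data are always assumed to satisfy the compatibility conditions up to order $s-1$. For the boundary data of $U_b$, these hold if $U(0)-U_b$ vanishes near $\Sigma_0\cup\Sigma_l$. We call $U_b$ \emph{nonlinearly unstable} if there is $\delta_*>0$ such that symmetric solutions with $\|U(0)-U_b\|_{H^s}$ arbitrarily small reach $\|U(T)-U_b\|_{L^2}\ge\delta_*$ at some time $T$. An \emph{eigenvalue} of $U_b$ is a number $z\in\mathbb C$ for which the problem linearized at $U_b$ has a nonzero solution $e^{zt}V(x,y)$.

\begin{theorem}[Main theorem]\label{main}
Let $U_b$ be any background solution. Let $m=m_b$, and let the boundary data be those of $U_b$. Put $\epsilon=\|U(0)-U_b\|_{H^s}$. There are positive constants $\epsilon_0,b,C$, depending only on $U_b$, $l$, $\gamma$ and $s$, for which the following hold.
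\begin{itemize}
\item[i)] Let $\lambda=0$. If $\epsilon\le\epsilon_0$, there is a unique global solution, and
\begin{equation}\label{alg}
\|U(t)-U_b\|_{H^r}\le C\epsilon(1+t)^{-(s-r)/2},\qquad 3\le r\le s.
\end{equation}
\item[ii)] Let $\lambda>0$. Then $U_b$ has at most finitely many eigenvalues with $\re z\ge0$. If one of them has $\re z>0$, then $U_b$ is nonlinearly unstable. If there are none and $\epsilon\le\epsilon_0$, there is a unique global solution, and
\begin{equation}\label{expo}
\|U(t)-U_b\|_{H^s}\le C\epsilon e^{-bt}.
\end{equation}
There are none if
\begin{equation}\label{flux}
\gamma\le3\quad\text{and}\quad(\rho_bu_b)(l)\le\tfrac32(\rho_bu_b)(0).
\end{equation}
\item[iii)] Let $\lambda<0$. Then $U_b$ is nonlinearly unstable. For every large integer $k$ it has an eigenvalue $z_k$, with transverse wave number $k$, such that
\begin{equation}\label{kappa}
\re z_k=\kappa+O(k^{-1/3}),\qquad \kappa=-\frac{\gamma^2-1}{4}\,\lambda m_b(0)M_b(0)^2>0.
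\end{equation}
\end{itemize}
\end{theorem}

The stability in ii) extends to multidimensional stationary flows.

\begin{theorem}\label{main2}
Let $\lambda>0$, and suppose that $U_b$ has no eigenvalue with $\re z\ge0$. Let $E_0,S_0,v_0,p_l,m$ be smooth, independent of $t$, and within $\epsilon_1$ of the background data in $C^{s+1}$. If $\epsilon_1$ is small, there is a stationary solution $U_*$ with $\|U_*-U_b\|_{H^s}\le C\epsilon_1$, unique in a fixed $W^{2,\infty}$ neighborhood of $U_b$. Every solution with $\|U(0)-U_b\|_{H^s}\le\epsilon_0$ is global, stays bounded in $H^s$, and satisfies
\[
\|U(t)-U_*\|_{H^1}\le Ce^{-bt}\|U(0)-U_*\|_{H^1}.
\]
\end{theorem}

\begin{remark}
Let $\gamma\le3$ and $M_b(0)^2\ge(\sqrt3-1)/(\sqrt3+\gamma)$; for air, $M_b(0)\ge0.49$ suffices. By Lemma \ref{lembg}, \eqref{flux} then holds in every duct shorter than the choking length. In this range $U_b$ is therefore stable \emph{if and only if} $\lambda\ge0$. For slow inflow some restriction on positive $\lambda$ is necessary; see Remark \ref{rmkfold}. \qed
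\end{remark}

\begin{remark}
For data covered by both Theorem \ref{main2} and \cite[Theorem 1.1]{GY}, uniqueness shows that $U_*$ is the flow constructed there. We do not treat curved walls, nonuniform stationary flows with $\lambda=0$, or the borderline case in ii) where the rightmost eigenvalues lie on the imaginary axis. \qed
\end{remark}

The main difficulty has no counterpart in one dimension. The conditions \eqref{bc} remove energy at both ends of the duct, but sound can cross the duct back and forth without reaching either end. For $\lambda=0$ the geometric control condition of \cite{BLR} fails, and eigenvalues approach the imaginary axis (Remark \ref{rmksharp}). These trapped waves might steepen into shocks. We show that the boundary dissipation still controls the whole solution, at the cost of one derivative. The resulting decay of a low norm keeps a high norm bounded, as in the two-tier energy method of Guo and Tice \cite{GT}. Polynomial decay caused by such rays is familiar for linear damped waves \cite{BH}.

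A mass source changes the fate of the trapped waves. For $\lambda>0$ we find a weight for which the energy of pressure and velocity is damped at every point. The coupling to entropy is handled in two ways. Under \eqref{flux} we use a Riccati inequality, in the spirit of \cite{BC}. In general we prove a damping estimate modulo lower-order terms and combine it with spectral theory; compare \cite{RXX,RZ} in one dimension. For $\lambda<0$ the function $c_b^2-u_b^2$ increases along the duct, so waves of large transverse wave number $k$ are confined to a layer of width $k^{-2/3}$ at the entrance. There the source amplifies them faster than the boundary damps them. We pass from growing modes to nonlinear instability by Grenier's method of approximate solutions \cite{Gre}.

We recall some related work. In the whole space, arbitrarily small smooth perturbations of a constant state can break down \cite{Sid,CM}. Global smooth solutions are known for expanding gases \cite{Gra} and with interior damping \cite{STW}. In one dimension, dissipative boundary conditions prevent breakdown \cite{GL,Li,BC}. Recent dynamical results for subsonic flows include time-periodic solutions in one dimension and under radial symmetry \cite{QYZ,YuZ}, and the stability of quasi-one-dimensional barotropic nozzle flows by Ohnawa and Suzuki \cite{OS}. The stabilizing role of inflow conditions is also the subject of \cite{GW}. In several dimensions, energy estimates for open boundaries go back at least to \cite{OSu}, and Yang and Yong \cite{YY} studied boundary stabilization of systems with relaxation. For the stationary theory in ducts see \cite{GLY,GY,WX,YZ} and the references there. We know of no earlier global stability theorem for subsonic Euler flows through a duct under multidimensional time-dependent perturbations.

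Section \ref{sec2} collects facts on background solutions. In Section \ref{sec3} we rewrite Problem I as a symmetric hyperbolic Problem II and derive the basic energy inequality. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} treat the linear problems for $\lambda=0$, $\lambda>0$ and $\lambda<0$. The theorems are proved in Section \ref{sec7}. Throughout, $C$ and $b$ denote large and small positive constants that may change from line to line.

\section{Unidimensional background flows and linearization}\label{sec2}

With $\D_{\bu}=\p_t+\bu\cdot\nabla$, classical solutions of \eqref{euler} are those of
\begin{equation}\label{prim}
\begin{gathered}
\D_\bu p+\rho c^2\di\bu=\frac{\gamma-1}2\lambda m\rho|\bu|^2,\qquad
\D_\bu\bu+\frac{\nabla p}\rho=-\lambda m\bu,\\
\D_\bu S=\lambda m\Big(\frac{(\gamma-1)|\bu|^2}{2c^2}-1\Big).
\end{gathered}
\end{equation}
\emph{From now on $\rho,u,c,M$ denote the background quantities}, and a prime is $\dd/\dd x$. Set
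\[
\mu=\lambda m_b,\qquad a^2=c^2-u^2,\qquad n=\frac{\gamma-1}2M^2,\qquad \nu=\frac{(\gamma+1)M^2}{2(1-M^2)}.
\]
Then
\begin{equation}\label{alg2}
\nu(1-M^2)=n+M^2,\qquad(\gamma-1)\nu\ge(\gamma+1)n,
\end{equation}
and \eqref{prim} gives, as in \cite[Section 2]{GY},
\begin{equation}\label{bg}
\begin{gathered}
(\rho u)'=\mu\rho,\qquad u'=\mu\nu,\qquad p_b'=-\mu(1+\nu)\rho u,\\
uS_b'=-\mu(1-n),\qquad u(c^2)'=\mu c^2\big(\gamma n-(\gamma-1)\nu-1\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lembg}
Let $\zeta=(1-M^2)/(1+\gamma M^2)\in(0,1)$.
\begin{itemize}
\item[i)] The functions $u(1+\zeta)$ and $\rho u/(1-\zeta^2)$ are constant. In particular the flux inequality in \eqref{flux} holds if $\zeta(0)^2\le1/3$.
\item[ii)] If $\lambda>0$ and \eqref{flux} holds, then $u(l)\le(1+3^{-1/2})u(0)$.
\item[iii)] If $\lambda<0$, then $(a^2)'>0$ on $[0,l]$.
\end{itemize}
\end{lemma}

\begin{proof}
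The fluxes $I=p_b(1+\gamma M^2)$ and $\rho uE_b$ are constant, and
\[
\frac{\rho uE_b}{I}=\frac{\gamma u(1+\zeta)}{2(\gamma-1)},\qquad\rho u^2=\frac{\gamma I(1-\zeta)}{\gamma+1}.
\]
This proves i). In case ii) it follows that $0\le\zeta(0)^2-\zeta(l)^2\le1/3$. Hence $u(l)/u(0)\le1+\zeta(0)-\zeta(l)\le1+3^{-1/2}$. In case iii), \eqref{alg2} and \eqref{bg} give $(c^2)'>0>u'$.
\end{proof}

Write the variations of $p,\bu,S$ as $\rho q$, $\bw=(w,v)$, $\sigma$. The relative variations of density and of $c^2$ are then $q/c^2-\sigma$ and $(\gamma-1)q/c^2+\sigma$. With $\D=\p_t+u\p_x$, the linearization of \eqref{prim} is, by \eqref{bg},
\begin{equation}\label{lin}
\begin{aligned}
\D q+c^2\di\bw&=R_q:=\mu\big[-(1-n+(\gamma-1)\nu)q+(\gamma+\nu)uw-nc^2\sigma\big],\\
\D w+\p_xq&=R_w:=\mu\big[-(1-n)q/u-(1+\nu)w+(1+\nu)u\sigma\big],\\
\D v+\nabla_yq&=R_v:=-\mu v,\\
\D\sigma&=R_\sigma:=\mu\big[-(\gamma-1)nq/c^2+(1+n)w/u-n\sigma\big].
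\end{aligned}
\end{equation}
The variation of $E$ is $q+uw+c^2\sigma/(\gamma-1)$, so \eqref{bc} becomes
\begin{equation}\label{linbc}
q+uw=0,\quad v=0,\quad\sigma=0\quad\text{on }\Sigma_0;\qquad q=0\quad\text{on }\Sigma_l.
\end{equation}
For $V=(q,w,v,\sigma)$ we abbreviate \eqref{lin} as $\p_tV=LV$, and \eqref{linbc} as $\Gamma V=0$.

\section{A symmetric hyperbolic problem with dissipative boundary conditions}\label{sec3}

\subsection{Problem II}
For a flow near $U_b$ we use the unknown $W=(q,w,v,\sigma)$ defined by
\[
q=\frac{p-p_b}\rho,\qquad\sigma=S-S_b,\qquad w=\frac1u\Big(E-E_b-q-\frac{c^2\sigma}{\gamma-1}\Big).
\]
Since $u>0$, this is a smooth change of variables $U=U(x,W)$ near $W=0$, with Jacobian $U_W(x,0)=\mathrm{diag}(\rho,1,\dots,1)$. It makes \eqref{bc} linear. Thus \eqref{euler}--\eqref{bc} takes the form
\begin{equation}\label{nl}
\cP(W):=\p_tW+\sum_{j=1}^dA_j(x,W)\p_jW+B(x)W-N(x,W)=H,\qquad\Gamma W=\mathfrak g.
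\end{equation}
Here $\p_1=\p_x$, $N=O(|W|^2)$, and $L=-\sum_jA_j(x,0)\p_j-B$. The function $\mathfrak g$ is linear in the perturbation of the boundary data, and $H=(m-m_b)G(x,W)$ with $G$ smooth. In Theorem \ref{main}, $H=0$ and $\mathfrak g=0$. For $r\le s$ the $H^r$ norms of $W$ and $U-U_b$ are equivalent as long as either function is small in $H^s$. So Problem I is equivalent to the following.

\begin{framed}
\noindent\underline{Problem II}: Determine the large-time behavior of small solutions of \eqref{nl}.
\end{framed}

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm. At a fixed time, put
\[
\|V\|_r^2=\sum_{|\alpha|\le r}\|\p^\alpha V\|^2,\qquad|V|_r^2=\sum_{|\alpha|\le r}\|\p^\alpha V\|^2_{L^2(\Sigma_0\cup\Sigma_l)},
\]
where $\p^\alpha$ runs over derivatives in $(t,x,y)$. The subscript $\tn$ means that only \emph{tangential} derivatives, those in $(t,y)$, are used. The norms $W^{1,\infty}$ and $W^{2,\infty}$ also include time derivatives, whereas $H^r$ and $\nabla$ are purely spatial.

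\subsection{The energy inequality}
Let $f>0$ solve $uf'=-2\mu nf$ with $f(0)=1$. Let $g(x)>0$ be a smooth function; we take $g=1$ except in Lemma \ref{lemexp}. System \eqref{prim} has a diagonal symmetrizer in which the entry for $S$ is arbitrary. Pulling it back by $U_W$ gives a positive definite symmetric $A_0(x,W)$ such that all $A_0A_j$ are symmetric and
\[
A_0(x,0)=\rho f\,\mathrm{diag}(c^{-2},1,\dots,1,gu^2).
\]
For a given small Lipschitz function $Z(t,x,y)$, consider the linear problem
\begin{equation}\label{linZ}
\p_tV+\sum_jA_j(x,Z)\p_jV+BV=F,\qquad\Gamma V=0,
\end{equation}
and the energy $\cE(V)=\int_\Omega A_0(x,Z)V\cdot V$.

\begin{lemma}\label{lemen}
If $\|Z\|_{L^\infty}$ is small, solutions of \eqref{linZ} satisfy
\begin{equation}\label{en}
\frac{\dd}{\dd t}\cE(V)+b|V|_0^2\le\int_\Omega\mu\rho f\,Q(V)+C\|Z(t)\|_{W^{1,\infty}}\|V\|^2+C\|F\|\|V\|.
\end{equation}
The integral is absent if $\lambda=0$. Otherwise, with $\hat q=q/c$ and $\hat\sigma=u\sigma$,
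\begin{align*}
Q(V)={}&-\big(\gamma n+(\gamma-1)\nu\big)\hat q^2-(1+2n+2\nu)w^2-(1+2n)|v|^2\\
&+2\hat\sigma\Big[\big(1+\nu+(1+n)g\big)w-\frac nM(1+2ng)\hat q\Big]
+\Big[\frac{ug'}\mu+(1+2\nu-4n)g\Big]\hat\sigma^2.
\end{align*}
\end{lemma}

\begin{proof}
First let $Z=F=0$, and put $\mathfrak e=\hat q^2+|\bw|^2+g\hat\sigma^2$. Multiply \eqref{lin} by $2A_0V$ and use \eqref{bg}. This gives
\[
\p_t(\rho f\mathfrak e)+\p_x\big(\rho f(u\mathfrak e+2qw)\big)+\di_y(2\rho fqv)=\mu\rho f\,Q(V).
\]
The weight $f$ was chosen so that the coefficient of $2qw/u$ in $Q$, namely
\[
(1-\nu-2n)+(\gamma+\nu)M^2-(1-n),
\]
vanishes by \eqref{alg2}. Under \eqref{linbc} we have
\[
u\mathfrak e+2qw=-u(1-M^2)w^2\ \text{ on }\Sigma_0,\qquad
u\mathfrak e+2qw=u(|\bw|^2+g\hat\sigma^2)\ \text{ on }\Sigma_l.
\]
So the outward flux is positive definite on $\ker\Gamma$ at both ends. This remains true for small $Z$. The interior terms produced by $Z$ and $F$ are bounded by the last two terms of \eqref{en}.
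\end{proof}

The matrix $A_1(x,0)$ has eigenvalues $u\pm c$ and $u$ ($d$ times). Hence the boundary is noncharacteristic, the number of boundary conditions is correct, and they are strictly dissipative. We use the following standard facts for such symmetric systems; see \cite{LP,RM}, \cite[Appendix A]{Sch} and \cite[Chapters 9 and 11]{BS}.
\begin{itemize}
\item Weak $L^2$ solutions of \eqref{linZ} are strong. They have $L^2$ traces and satisfy \eqref{en} in the sense of distributions in $t$. This justifies the energy estimates for derivatives below. The operator $L$, with $\Gamma V=0$, generates a $C_0$ semigroup $e^{tL}$ on $L^2(\Omega)$.
\item For smooth sources and boundary data, and small compatible $H^s$ initial data, \eqref{nl} has a unique local solution. It can be continued as long as $\|W\|_s$ stays below a fixed small constant.
\end{itemize}

\subsection{Eigenvalues}\label{seceig}
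Let $-\Delta_y\Upsilon=k^2\Upsilon$ on $\mathbb T$, with $k\ge0$. The function
\begin{equation}\label{mode}
e^{zt}\big(q(x)\Upsilon,\ w(x)\Upsilon,\ -k^{-1}v(x)\nabla_y\Upsilon,\ \sigma(x)\Upsilon\big),
\end{equation}
whose third entry is read as zero if $k=0$, solves \eqref{lin} when
\begin{equation}\label{ode}
\begin{aligned}
zq+uq'+c^2(w'+kv)&=R_q,&\qquad zw+uw'+q'&=R_w,\\
zv+uv'-kq&=R_v,&z\sigma+u\sigma'&=R_\sigma.
\end{aligned}
\end{equation}
Let $\mathcal D(z,k)=q(l)$ for the solution of \eqref{ode} with initial value $(1,-1/u(0),0,0)$. It is entire in $z$. On the Fourier mode $e^{\ii\eta\cdot y}$, the component of $v$ orthogonal to $\eta$ solves a homogeneous transport equation with zero inflow. Hence the eigenvalues are exactly the zeros of $\mathcal D(\cdot,|\eta|)$, $\eta\in\mathbb Z^{d-1}$. Each has a smooth symmetric eigenfunction, obtained from $\Upsilon=\prod_i\cos\eta_iy_i$.

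By Lemma \ref{lemen}, $L-K_*$ is dissipative in the energy norm for some $K_*>0$, so there are no eigenvalues with $\re z>K_*$. We record two consequences. First, the restriction $L_\eta$ of $L$ to a Fourier mode has a resolvent which is meromorphic on $\mathbb C$ and preserves $C^\infty([0,l])$, by variation of constants. Second,
\begin{equation}\label{iso}
2K_*+|\nabla_y|-L:\quad X:=\{V\in H^1(\Omega):\Gamma V=0\}\longrightarrow L^2(\Omega)
\end{equation}
is an isomorphism commuting with $e^{tL}$. Indeed, on each mode dissipativity bounds $(1+|\eta|)V$ by the right-hand side, and the equation then bounds $\p_xV$.

\subsection{Normal derivatives and products}

\begin{lemma}\label{lemcalc}
There is $\delta_0\in(0,1)$ with the following properties.
\begin{itemize}
\item[i)] If $\|Z\|_s\le\delta_0$ and $V$ satisfies the differential equation in \eqref{linZ}, then for $1\le r\le s$,
\[
\|V\|_r\le C(\|V\|_{r,\tn}+\|F\|_{r-1}),\qquad\|V\|_r\le C(\|V\|_{H^r}+\|F\|_{r-1}).
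\]
If $\cP(W)=H$ and $\|W\|_s\le\delta_0$, the same holds for $(W,H)$ in place of $(V,F)$. If moreover $H=0$, then $|W|_3\le C|W|_{3,\tn}$.
\item[ii)] Let $3\le r\le s$. Let $\Pi$ be a product of at least two factors $\p^{\alpha_i}W_i$, with $|\alpha_i|\le r$ and $\sum|\alpha_i|\le r+1$. Then $\|\Pi\|\le C\prod\|W_i\|_s$. If all $W_i=W$, where $\cP(W)=0$ and $\|W\|_s\le\delta_0$, then $\|\Pi\|\le C\|W\|_3\|W\|_r$.
\end{itemize}
\end{lemma}

\begin{proof}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give $\|ZV\|_r\le C\|Z\|_s\|V\|_r$ for $r\le s$. Hence $\|\p_tV-LV\|_{r-1}\le\|F\|_{r-1}+C\delta_0\|V\|_r$. Solve for $\p_xV$ or for $\p_tV$, use induction on the number of such derivatives, and absorb the last term. The term $N$ is absorbed in the same way. The same computation applies on the boundary, where the coefficients have two bounded derivatives. This proves i).

In ii), all factors but the two of highest order have order at most $(s+1)/3\le s-2$, and we bound them in $L^\infty$. Let $i\le j$ be the two remaining orders. If $i\le1$, use $L^\infty\times L^2$. If $i\ge2$, use $L^4\times L^4$. This gives norms of orders $i+1,j+1\in[3,r]$, whose sum is at most $r+3$. When $\cP(W)=0$, these norms are equivalent to spatial Sobolev norms by i), and interpolation bounds their product by $C\|W\|_3\|W\|_r$.
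\end{proof}

If $W$ solves \eqref{nl} and $\p^\alpha$ is tangential, then $\p^\alpha W$ solves the differential equation in \eqref{linZ} with
\begin{equation}\label{comm}
Z=W,\qquad F=\p^\alpha H+F_\alpha.
\end{equation}
Since $U_b$ does not depend on $(t,y)$, $F_\alpha$ has no linear part. It is a sum, with bounded coefficients, of products as in ii) for any $r\ge\max\{|\alpha|,3\}$. The same is true of its first derivatives for $r\ge\max\{|\alpha|+1,3\}$.

\section{An estimate with loss of one derivative for uniform flows}\label{sec4}

In this section $\lambda=0$, so \eqref{lin} has constant coefficients and zero right-hand sides.

\begin{lemma}\label{lemmor}
There is a quadratic functional $\mathcal M$, with $|\mathcal M(V)|\le C\|V\|_3^2$, such that
\[
\frac\dd{\dd t}\mathcal M(V)+\|V\|_2^2\le C\big(|V|_3^2+\|F\|_3\|V\|_3+\|F\|_1^2\big),\qquad F=\p_tV-LV,
\]
for all $V\in\bigcap_jC^j([0,T];H^{s-j})$.
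\end{lemma}

\begin{proof}
Call a nonnegative quantity \emph{controlled} if the assertion holds with it in place of $\|V\|_2^2$, for some $\mathcal M$. Sums and positive multiples of controlled quantities are controlled.

\emph{Step 1: pressure.} Let $\varphi=\p^\alpha q$ with $|\alpha|\le2$. Eliminating $\bw$ from \eqref{lin} gives $\|\Box\varphi\|\le C\|F\|_3$, where
\[
\Box=\D^2-c^2\Delta=\frac{c^2}{a^2}\p_t^2-a^2Y^2-c^2\Delta_y,\qquad Y=\p_x-\frac u{a^2}\p_t.
\]
We use the Rellich--Morawetz multiplier $\psi=xY\varphi+\varphi/2$. For $\p=\p_t$ or $\p_{y_i}$,
\begin{align*}
\psi\,\p^2\varphi&=\p(\psi\,\p\varphi)-\tfrac12Y\big(x(\p\varphi)^2\big),\\
-\psi\,Y^2\varphi&=(Y\varphi)^2-Y\big(\psi Y\varphi-\tfrac12x(Y\varphi)^2\big).
\end{align*}
Thus $a^2(Y\varphi)^2-\psi\Box\varphi$ is a space-time divergence of quadratic expressions in $\varphi$ and its first derivatives. Integration over $\Omega$ shows that $\|Y\varphi\|^2$ is controlled. From $Y(x\varphi^2)=\varphi^2+2x\varphi Y\varphi$ we get
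\[
\tfrac12\varphi^2\le Y(x\varphi^2)+2l^2(Y\varphi)^2.
\]
Hence $\|q\|_2^2$ is controlled.

\emph{Step 2: entropy and vorticity.} For any $\varphi$,
\[
\frac\dd{\dd t}\int_\Omega e^{-x}\varphi^2+u\int_\Omega e^{-x}\varphi^2\le C|\varphi|_0^2+2\|\D\varphi\|\|\varphi\|.
\]
Now $\D\sigma$ is a component of $F$, and $\D\curl\bw$ consists of first derivatives of $F$. So $\|\sigma\|_2^2$ and $\|\curl\bw\|_1^2$ are controlled.

\emph{Step 3: velocity.} The first equation in \eqref{lin} gives $\|\di\bw\|_1\le C(\|q\|_2+\|F\|_1)$. For any vector field $\mathbf z$, integration by parts and the Poincar\'e inequality in $x$ yield
\[
\|\mathbf z\|_{H^1}^2\le C\big(\|\di\mathbf z\|^2+\|\curl\mathbf z\|^2+|\mathbf z|_1^2\big).
\]
Take $\mathbf z=\p^\alpha\bw$ with $|\alpha|\le1$. This controls all derivatives of $\bw$ of order at most two, except $\p_t^2\bw$. That one is given by the time derivative of the momentum equations.
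\end{proof}

\begin{remark}\label{rmksharp}
The loss cannot be avoided. In a mode \eqref{mode} with $q(l)=0$, the equation $\Box q=0$ makes $q$ a multiple of $e^{zux/a^2}\sin\xi(l-x)$. The entrance conditions and \eqref{lin} give $ua^2Yq=c^2\p_tq$ on $\Sigma_0$. Hence, for $\xi\ne0$, eigenvalues are determined by
\[
z^2=-a^2k^2-\frac{a^4\xi^2}{c^2},\qquad\tan\xi l=-\frac{ua^2\xi}{c^2z}.
\]
The implicit function theorem at $\xi=\pi/l$, $1/k=0$ gives eigenvalues with
\[
\re z_k=-\frac{\pi^2u(1-M^2)^2}{l^3k^2}\,(1+o(1)).
\]
The $H^r$ norms of the normalized eigenfunctions are comparable to $k^r$. Taking $t=k^2$ shows that the rate in \eqref{alg} is optimal for the linearized problem. \qed
\end{remark}

\section{Exponential decay for linear problems with mass-additions}\label{sec5}

In this section $\lambda>0$. The form $Q$ is then negative definite in $(q,\bw)$, and only the entropy needs attention.

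\subsection{An explicit Lyapunov functional}

\begin{lemma}\label{lemexp}
If \eqref{flux} holds, there is no eigenvalue with $\re z\ge0$.
\end{lemma}

\begin{proof}
Define $g$ by
\[
\frac1{1+g(x)}=\frac1{20}+\frac43\ln\frac{(\rho u)(x)}{(\rho u)(0)}+\frac45\ln\frac{u(x)}{u(0)}.
\]
The right-hand side increases with $x$. By Lemma \ref{lembg} it is at most $\frac1{20}+\frac43\ln\frac32+\frac45\ln(1+3^{-1/2})<0.96$. So $g$ is smooth and positive, and by \eqref{bg},
\[
-\frac{ug'}\mu=\Big(\frac43+\frac45\nu\Big)(1+g)^2.
\]
Completing squares, we see that $Q$ is negative definite if this quantity exceeds
\[
\Lambda=(1+2\nu-4n)g+\frac{(1+g+\nu+ng)^2}{1+2\nu+2n}+\frac{n^2(1+2ng)^2}{M^2(\gamma n+(\gamma-1)\nu)}.
\]
By the Cauchy--Schwarz inequality, the second term is at most $(1+g)^2+\nu/2+ng^2/2$. Since $\gamma\le3$, we have $n\le1$, and \eqref{alg2} gives
\[
n\le\frac\nu2,\qquad\frac{n^2}{M^2(\gamma n+(\gamma-1)\nu)}\le\frac{\gamma-1}{2(2\gamma+1)}\le\frac17.
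\]
Therefore
\[
\Lambda\le(1+g)^2+g+\frac17+\nu\Big(\frac12+2g+\frac35g^2\Big)<\Big(\frac43+\frac45\nu\Big)(1+g)^2.
\]
The last step uses $g^2-g+\frac47>0$ and $2g^2-4g+3>0$. Lemma \ref{lemen} with $Z=F=0$ now shows that $\cE(e^{tL}V)$ decays exponentially.
\end{proof}

\subsection{A damping estimate for arbitrary mass-addition}
In the next two lemmas $V\in C([0,T];H^1)\cap C^1([0,T];L^2)$ solves \eqref{linZ}, with $\|F\|_1\in L^2(0,T)$, and $\delta=\sup_t\|Z(t)\|_{W^{2,\infty}}$.

\begin{lemma}\label{lemdamp}
If $\delta$ is small, there is a functional $\cE_*$ with $b\|V\|_{1,\tn}^2\le\cE_*\le C\|V\|_1^2$ such that
\begin{equation}\label{damp}
\frac\dd{\dd t}\cE_*+b\|V\|_1^2\le C\big(\|V\|^2+\|F\|_1^2\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: tangential derivatives.} Let $\cE_1$ be the sum of the energies of $V$, $\p_tV$ and $\p_{y_i}V$. Apply Lemma \ref{lemen} to each of them, using $Q\le-b|V|^2+C\sigma^2$. The equations express $\p_t\sigma$ through $\nabla\sigma$. They also express $\p_xV$ through tangential derivatives, both in $\Omega$ and on the boundary. For small $\delta$ we obtain
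\begin{equation}\label{d1}
\frac\dd{\dd t}\cE_1+b\big(\|V\|_1^2+|V|_1^2\big)\le C\big(\|\nabla\sigma\|^2+\|V\|^2+\|F\|_1^2\big).
\end{equation}

To estimate $\nabla\sigma$, fix $\varepsilon\in(0,1)$. Take $\chi\in C_c^\infty(0,l)$ with $0\le\chi\le1$ and $\int_0^l(1-\chi)\le\varepsilon$. Only constants written $C_\varepsilon$ depend on $\varepsilon$. The sign $\approx$ means equality up to a term whose $L^2(\Omega)$ norm is at most $C_\varepsilon\mathfrak r$, where
\[
\mathfrak r=\|V\|+\delta\|V\|_1+\|F\|_1.
\]

\emph{Step 2: transport equations.} Put $\tilde V=U_W(x,0)^{-1}U_W(x,Z)V$. It has the same components $q,v,\sigma$ as $V$, and $\tilde w=w+O(Z)V$. Write $\tilde\bw=(\tilde w,v)$. Let $\bu_Z$ be the velocity of the state $U(x,Z)$, and $\D_Z=\p_t+\bu_Z\cdot\nabla$. This substitution restores the principal part of \eqref{prim}. So $\tilde V$ satisfies \eqref{lin} with three changes:
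\begin{itemize}
\item $\D$ is replaced by $\D_Z$;
\item $\di\tilde\bw$ and $\nabla q$ are multiplied by scalar factors equal to $1+O(\delta)$ in $W^{1,\infty}$;
\item a source $\tilde F$ with $\|\tilde F\|_{H^1}\le C\mathfrak r$ is added.
\end{itemize}
Let $\omega=\p_xv-\nabla_y\tilde w$ and $\Theta=(\omega,\nabla\sigma)$. Differentiation gives
\begin{align*}
\D_Z\omega&\approx\mu\big[-(1+\nu)\omega+(1-n)\nabla_yq/u-(1+\nu)u\nabla_y\sigma\big],\\
\D_Z\nabla\sigma&\approx\mu\big[-(\gamma-1)n\nabla q/c^2+(1+n)\nabla\tilde w/u-n\nabla\sigma\big]-(u'\p_x\sigma,0).
\end{align*}
Thus, with smooth matrices $K_i(x)$,
\begin{equation}\label{d2}
\D_Z\Theta\approx K_0\Theta+K_1\nabla q+K_2\nabla\tilde w.
\end{equation}

\emph{Step 3: removal of the acoustic sources.} The momentum equations give $\nabla q\approx-\D_Z\tilde\bw$. For $\nabla\tilde w$ we use the following identity on $\mathbb R\times\mathbb T$:
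\[
\Delta(\chi\tilde w)=\p_x(\chi\di\tilde\bw+\chi'\tilde w)-\di_y(\chi\omega+\chi'v).
\]
The Fourier multipliers $T_1=\nabla(1-\Delta)^{-1}\p_x$ and $T_2=\nabla(1-\Delta)^{-1}\di_y$ have order zero and $L^2$ norm at most one. Applying $\nabla(1-\Delta)^{-1}$ to the identity, we find
\[
\chi\nabla\tilde w\approx-T_1(\chi\di\tilde\bw)+T_2(\chi\omega).
\]
The pressure equation gives $\chi\di\tilde\bw\approx-\D(\chi q/c^2)$. Extend $u$ to a function in $C_c^\infty(\mathbb R)$. Then $[T_1,\D]=[T_1,u\p_x]$ has order zero, and so
\[
\chi\nabla\tilde w\approx\D_ZT_1(\chi q/c^2)+T_2(\chi\omega).
\]
Define $\tilde\Theta=\Theta+K_1\tilde\bw-K_2T_1(\chi q/c^2)$. Then $\|\tilde\Theta-\Theta\|\le C\|V\|$, and \eqref{d2} becomes
\begin{equation}\label{d3}
\D_Z\tilde\Theta\approx K_0\tilde\Theta+K_2T_2(\chi\omega)+(1-\chi)K_2\nabla\tilde w.
\end{equation}

\emph{Step 4: the entrance.} On $\Sigma_0$ we have $v=0$, $\sigma=0$ and $q+uw=0$. The equation for $v$ shows that $u\omega=-\nabla_y(q+uw)=0$ there, up to $\tilde F$ and terms $O(\delta)(|V|+|\nabla V|)$. The equation for $\sigma$ gives $|\nabla\sigma|\le C(|V|+|\tilde F|)$. We apply the trace inequality $|\varphi|_0^2\le C\|\varphi\|\|\varphi\|_{H^1}$ to $V$, $\tilde F$ and $\tilde\Theta-\Theta$, and obtain
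\begin{equation}\label{d4}
\|\tilde\Theta\|_{L^2(\Sigma_0)}^2\le\varepsilon\|V\|_1^2+C\delta^2|V|_1^2+C_\varepsilon\mathfrak r^2.
\end{equation}

\emph{Step 5: a weighted estimate.} Let $\Phi(x)=Kx+\varepsilon^{-1}\int_0^x(1-\chi)$, so that $0\le\Phi\le Kl+1$ on $[0,l]$. Extend $e^{-\Phi}$ to a function in $C_c^\infty(\mathbb R)$. Its commutator with $T_2$ has order $-1$, and $\|\chi\omega\|_{H^{-1}}\le C_\varepsilon\|V\|$. Hence
\[
\|e^{-\Phi}T_2(\chi\omega)\|\le\|e^{-\Phi}\tilde\Theta\|+C_\varepsilon\|V\|.
\]
Multiply \eqref{d3} by $2e^{-2\Phi}\tilde\Theta$ and integrate. The exit term has a good sign. The weight contributes at least
\[
(\min u)\int_\Omega\big(K+\varepsilon^{-1}(1-\chi)\big)e^{-2\Phi}|\tilde\Theta|^2
\]
to the left-hand side. Choose $K$ large, independently of $\varepsilon$. The part containing $K$ then absorbs the terms with $\di\bu_Z$, $K_0$ and $T_2$. The other part absorbs the last term of \eqref{d3}, leaving $C\varepsilon\|\nabla\tilde w\|^2$. Since $\Phi$ is bounded independently of $\varepsilon$, \eqref{d4} yields
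\[
\frac\dd{\dd t}\|e^{-\Phi}\tilde\Theta\|^2+b\|\nabla\sigma\|^2\le C\varepsilon\|V\|_1^2+C\delta^2|V|_1^2+C_\varepsilon\mathfrak r^2.
\]
Add a large multiple of this inequality, independent of $\varepsilon$, to \eqref{d1}. Choosing first $\varepsilon$ and then $\delta$ small gives \eqref{damp}.
\end{proof}

\subsection{From eigenvalues to decay}

\begin{lemma}\label{lemdec}
There are at most finitely many eigenvalues with $\re z\ge0$. If there are none and $\delta$ is small, then
\begin{multline}\label{dec}
\|V(t)\|_{1,\tn}^2+\int_0^te^{-b(t-t')}\|V(t')\|_1^2\,\dd t'\\
\le Ce^{-bt}\|V(0)\|_1^2+C\int_0^te^{-b(t-t')}\|F(t')\|_1^2\,\dd t'.
\end{multline}
\end{lemma}

\begin{proof}
For $Z=F=0$ the norms $\|V\|_1$, $\|V\|_{1,\tn}$ and $\|V\|_{H^1}$ are equivalent. So \eqref{damp} gives
\[
\|e^{tL}V_0\|_{H^1}\le Ce^{-bt}\|V_0\|_{H^1}+C_t\|V_0\|,\qquad V_0\in X.
\]
Hennion's theorem \cite{Hen} states that a bounded operator $T$ on $X$ has essential spectral radius at most $\vartheta$ if $\|T^jV_0\|_X\le C\vartheta^j\|V_0\|_X+C_j\|V_0\|$ for all $j$, and the unit ball of $X$ is precompact for $\|\cdot\|$. Hence $e^{tL}$ is a quasi-compact semigroup on $X$. The generator of such a semigroup has only finitely many spectral points in $\re z\ge0$, and all are eigenvalues. If there are none, the semigroup decays exponentially \cite[Theorem V.3.7]{EN}. By \eqref{iso} it then decays exponentially on $L^2$ as well.

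In that case $\mathcal K(V)=\int_0^\infty\|e^{tL}V\|^2\dd t$ is a bounded quadratic form on $L^2$. Its derivative at $V\in X$ in the direction $LV$ is $-\|V\|^2$. Solutions of \eqref{linZ} therefore satisfy
\[
\frac\dd{\dd t}\mathcal K(V)+\frac12\|V\|^2\le C\big(\|F\|^2+\delta^2\|V\|_1^2\big).
\]
Adding a large multiple of $\mathcal K$ to $\cE_*$ removes $\|V\|^2$ from the right of \eqref{damp} when $\delta$ is small. Gronwall's inequality gives \eqref{dec}.
\end{proof}

\begin{remark}\label{rmkfold}
Unstable backgrounds with $\lambda>0$ exist. Start from any background, and decrease $u_0=u(0)$ while keeping $E_0,S_0,\mu,l$ fixed. By Lemma \ref{lembg}, $u\le2u_0$, and
\[
\exp\Big(\frac1{2u_0}\int_0^l\mu\Big)\le\frac{(\rho u)(l)}{(\rho u)(0)}\le\frac1{1-\zeta(0)^2}=O(u_0^{-2}).
\]
So the family ends at some $u_->0$, where $M(l)\to1$. The momentum flux $I$ increases with $u_0$. Thus $p_b(l)=I/(1+\gamma M(l)^2)$ exceeds its limit at $u_-$, and $\p p_b(l)/\p u_0>0$ for some member of the family. As $\p p_b(0)/\p u_0<0$, this member has $\mathcal D(0,0)<0$. For real $z>K_*$ the function $q$ defining $\mathcal D(z,0)$ cannot vanish in $(0,l]$, since $z$ would be an eigenvalue of the duct cut off at that point. Hence $\mathcal D(z,0)>0$ for such $z$, and there is a positive eigenvalue. \qed
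\end{remark}

\section{Growing modes for flows with mass-absorption}\label{sec6}

\begin{lemma}\label{lemgrow}
Let $\lambda<0$. For large $k$, the function $\mathcal D(\cdot,k)$ has a zero $z_k$ satisfying \eqref{kappa}.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(0,l)$. We put $a_0=a(0)$ and $P=1-M^2$.

\emph{Step 1: a self-adjoint model.} On $\mathcal H=\{\varphi\in H^1(0,l):\varphi(0)=0\}$ we use the norm
\[
[\varphi]^2=\int_0^l|\varphi'|^2+(k^{4/3}+k^2x)|\varphi|^2.
\]
The Cauchy--Schwarz and trace inequalities give
\begin{equation}\label{g1}
\|\varphi\|\le k^{-2/3}[\varphi],\qquad\|\varphi\|_{L^1}^2\le Ck^{-2}\ln k\,[\varphi]^2,\qquad k|\varphi(l)|^2\le C[\varphi]^2.
\end{equation}
By Lemma \ref{lembg}, $1-a_0^2/a^2\ge bx$. Let $\Lambda_1<\Lambda_2$ be the first two eigenvalues of
\[
-(P\varphi')'+k^2(1-a_0^2/a^2)\varphi=\Lambda\varphi/a^2,\qquad\varphi(0)=\varphi'(l)=0.
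\]
Rescale by $x=k^{-2/3}\bar x$. Then $k^{-4/3}\Lambda_j$ converges to the $j$-th Dirichlet eigenvalue of the Airy operator $-a_0^2P(0)\p_{\bar x}^2+(a^2)'(0)\bar x$ on the half-line. The upper bound follows from the min--max principle with compactly supported test functions. For the lower bound, note that the rescaled potential is at least $b\bar x$, so the rescaled eigenfunctions are precompact in $L^2$. Since the Airy eigenvalues are simple,
\[
0<\Lambda_1\le Ck^{4/3},\qquad\Lambda_2-\Lambda_1\ge bk^{4/3}.
\]

Put $\tau=(a_0^2k^2+\Lambda_1)^{1/2}=a_0k+O(k^{1/3})$ and
\[
\mathfrak h(\beta,\varphi)=\int_0^lP\beta'\bar\varphi'+(k^2-\tau^2/a^2)\beta\bar\varphi.
\]
Let $\psi$ be the real first eigenfunction, with $\int\psi^2/a^2=1$. Then $\mathfrak h(\psi,\cdot)=0$. Let $\mathcal H^\perp=\{\varphi\in\mathcal H:\int\varphi\psi/a^2=0\}$. We have $\mathfrak h(\varphi,\varphi)\ge b[\varphi]^2-Ck^{4/3}\|\varphi\|^2$ on $\mathcal H$. Together with the spectral gap, this gives
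\begin{equation}\label{g2}
\mathfrak h(\varphi,\varphi)\ge b[\varphi]^2\ \text{ on }\mathcal H^\perp,\qquad[\psi]\le Ck^{2/3},\qquad\int_0^lx\psi^2\le Ck^{-2/3}.
\end{equation}
Let $\chi$ be a cutoff that vanishes near $0$ and equals one near $l$. For large $k$, $b[\chi\psi]^2\le\mathfrak h(\chi\psi,\chi\psi)=\int P\chi'^2\psi^2\le C$. Hence
\begin{equation}\label{g3}
k\,\psi(l)^2\le C.
\end{equation}
We look for an eigenvalue $z=\ii\tau+\xi$ with $|\xi-\kappa|\le\kappa/2$. Note that $\theta:=k/z=-\ii/a_0+O(k^{-2/3})$.

\emph{Step 2: separation of acoustic and convected waves.} In \eqref{ode} introduce
\[
\omega=\frac{v-\theta(q+uw)}{1-\theta^2u^2},\qquad\beta=q+u(w-\theta u\omega),\qquad J=w-\theta u\omega+\frac{uq}{c^2}.
\]
The denominator stays away from zero, and the inverse map is
\[
q=\frac{\beta-uJ}P,\qquad w=\frac{J-u\beta/c^2}P+\theta u\omega,\qquad v=\omega+\theta\beta.
\]
The boundary conditions become $\beta=\omega=\sigma=0$ at $x=0$, and $\beta=uJ$ at $x=l$. The first three equations of \eqref{ode} are equivalent to
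\begin{align*}
(q+uw)'&=-zw+R_w+u'w,\\
(w+uq/c^2)'&=-zq/c^2-kv+R_q/c^2+(u/c^2)'q,\\
(z+u\p_x)\big((1-\theta^2u^2)\omega\big)&=R_v-\theta u(R_w+u'w).
\end{align*}
Consequently \eqref{ode} takes the form
\begin{equation}\label{g4}
\begin{aligned}
\beta'&=\frac{zu}{a^2}\beta-\frac zPJ+\ell_1,&\qquad J'&=\frac{zu}{a^2}J-\Big(\frac z{a^2}+\frac{k^2}z\Big)\beta+\ell_2,\\
\omega'&=-\frac zu\omega+\ell_3,&\sigma'&=-\frac zu\sigma+\ell_4.
\end{aligned}
\end{equation}
The $\ell_i$ are linear forms in $(\beta,J,\omega,\sigma)$. Their coefficients depend only on $(x,\theta)$, and are smooth in $x$ and holomorphic in $\theta$ near $-\ii/a_0$.

We need only the coefficient of $\beta$ in $\ell_2$. If $J=\omega=\sigma=0$, then $w=-uq/c^2$, $\beta=Pq$ and $v=\theta Pq$. By \eqref{alg2}, \eqref{bg} and \eqref{lin},
\[
R_q+c^2(u/c^2)'q=-\gamma\mu nq,\qquad R_v-\theta u(R_w+u'w)=-\theta\mu nq.
\]
So $\ell_2=-\gamma\mu nq/c^2+\theta^2\mu nq/(1-\theta^2u^2)$. The coefficient is therefore $2\tilde\kappa/a^2$, where
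\begin{equation}\label{g5}
\tilde\kappa(x,\theta)=-\frac{\mu n}2\Big(\gamma-\frac{\theta^2c^2}{1-\theta^2u^2}\Big)=\kappa+O(x+k^{-2/3}).
\end{equation}
Here we used that the last fraction equals $-1$ at $x=0$, $\theta=-\ii/a_0$.

\emph{Step 3: a scalar problem.} Solve the last two equations of \eqref{g4} with zero initial values. Since $\re z$ is bounded, this expresses $\omega,\sigma$ through $\beta,J$ by Volterra operators with uniformly bounded kernels. Multiply all unknowns by $\exp(-z\int_0^xu/a^2)$, whose modulus is bounded above and below, and keep their names. We obtain
\begin{align}
\beta'&=-\frac zPJ+\mathcal B_1\beta+\mathcal B_2J,\label{g6}\\
zJ'&=-\Big(k^2+\frac{z^2-2z\tilde\kappa}{a^2}\Big)\beta+z(\mathcal V\beta+\mathcal B_3J).\label{g7}
\end{align}
The operators $\mathcal B_i:L^2\to L^2$ and $\mathcal V:L^1\to L^\infty$ are uniformly bounded and holomorphic in $z$. For large $k$ and $\beta\in\mathcal H$, a Neumann series solves \eqref{g6} for $J=J(\beta)$, and
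\begin{equation}\label{g8}
k\|J\|\le C\|\beta\|_{H^1},\qquad\|zJ+P\beta'\|\le C\big(\|\beta\|+k^{-1}\|\beta'\|\big).
\end{equation}
Equation \eqref{g7} and the exit condition hold if and only if $\mathfrak a_z(\beta,\varphi)=0$ for all $\varphi\in\mathcal H$, where
\begin{gather*}
\mathfrak a_z(\beta,\varphi)=\mathfrak h(\beta,\varphi)+\frac z{u(l)}\beta(l)\bar\varphi(l)+\int_0^lG_z\beta\bar\varphi+\mathfrak r_z(\beta,\varphi),\\
G_z=\frac{2\ii\tau\xi+\xi^2-2z\tilde\kappa}{a^2},\qquad
\mathfrak r_z(\beta,\varphi)=-\int_0^l\Big[(zJ+P\beta')\bar\varphi'+z(\mathcal V\beta+\mathcal B_3J)\bar\varphi\Big].
\end{gather*}
By \eqref{g1} and \eqref{g8},
\begin{equation}\label{g9}
\Big|\int_0^lG_z\beta\bar\varphi\Big|\le Ck^{-1/3}[\beta][\varphi],\qquad|\mathfrak r_z(\beta,\varphi)|\le Ck^{-2/3}[\beta][\varphi].
\end{equation}

\emph{Step 4: reduction to one equation.} Since $\re z>0$, \eqref{g2} and \eqref{g9} give $\re\mathfrak a_z(\varphi,\varphi)\ge b[\varphi]^2$ on $\mathcal H^\perp$. With \eqref{g1} and \eqref{g3} they also give
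\[
|\mathfrak a_z(\psi,\varphi)|+|\mathfrak a_z(\varphi,\psi)|\le Ck^{1/3}[\varphi].
\]
By the Lax--Milgram lemma there is a unique $\varphi_z\in\mathcal H^\perp$ such that $\mathfrak a_z(\psi+\varphi_z,\cdot)$ vanishes on $\mathcal H^\perp$. It is holomorphic in $z$, and $[\varphi_z]\le Ck^{1/3}$. It remains to test with $\psi$. By \eqref{g2}, \eqref{g3}, \eqref{g5} and \eqref{g9},
\[
\mathfrak a_z(\psi+\varphi_z,\psi)=\int_0^lG_z\psi^2+O(k^{2/3})=2\ii\tau(\xi-\kappa)+O(k^{2/3}),
\]
uniformly for $|\xi-\kappa|\le\kappa/2$. Rouch\'e's theorem gives a zero $\xi=\kappa+O(k^{-1/3})$. For this $\xi$, the function $\beta=\psi+\varphi_z\ne0$ yields a nontrivial solution of \eqref{ode} satisfying all the boundary conditions.
\end{proof}

\section{Nonlinear estimates and proof of main theorem}\label{sec7}

We decrease $\delta_0$ when necessary, and work on a time interval $[0,T]$ on which $\|W\|_s\le\delta_0$. No constant depends on $T$.

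\subsection{Algebraic decay for $\lambda=0$}\label{sec71}
Here $B$, $N$, $H$ and $\mathfrak g$ vanish. Let $\cE_r$ be the sum of $\cE(\p^\alpha W)$, with $Z=W$, over tangential derivatives of order at most $r$. By Lemma \ref{lemcalc}, the quantities $\cE_r$, $\|W\|_r^2$ and $\|W\|_{H^r}^2$ are equivalent. Lemma \ref{lemen} and \eqref{comm} give
\begin{equation}\label{n1}
\frac\dd{\dd t}\cE_r+b|W|_{r,\tn}^2\le C\|W\|_3\|W\|_r^2,\qquad3\le r\le s.
\end{equation}
Apply Lemma \ref{lemmor} to $V=W$, with $F=-\sum_j(A_j(W)-A_j(0))\p_jW$. We have
\[
\|F\|_1\le C\|W\|_s\|W\|_2,\qquad\|F\|_3\le C\big(\|W\|_2\|W\|_4+\|W\|_3^2\big).
\]
For a small fixed $\varepsilon>0$, the functional $\mathcal G=\cE_3+\varepsilon\mathcal M(W)$ is equivalent to $\|W\|_3^2$. Since $|W|_3\le C|W|_{3,\tn}$, the boundary term of Lemma \ref{lemmor} is absorbed by that of \eqref{n1}. Therefore
\[
\frac\dd{\dd t}\mathcal G+\varepsilon\|W\|_2^2\le C\big(\|W\|_3^3+\|W\|_2\|W\|_3\|W\|_4+\|W\|_s^2\|W\|_2^2\big).
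\]
By interpolation, the first two terms on the right are at most $C\|W\|_5\|W\|_2^2$. So for small $\delta_0$,
\[
\frac\dd{\dd t}\mathcal G+\frac\varepsilon2\|W\|_2^2\le0.
\]

Let $\mathfrak m=\sup_{[0,T]}\|W\|_s$, which we may assume positive. Interpolation gives $\|W\|_3^{s-2}\le C\mathfrak m\|W\|_2^{s-3}$. Thus $h=\mathcal G/\mathfrak m^2$ satisfies $\dd h/\dd t\le-bh^{1+1/(s-3)}$ and $h(0)\le C$. Hence
\begin{equation}\label{n2}
\|W(t)\|_3\le C\mathfrak m(1+t)^{-(s-3)/2}.
\end{equation}
This is integrable in time because $s\ge6$. Now \eqref{n1} with $r=s$ gives $\mathfrak m\le C\epsilon e^{C\mathfrak m}\le C\epsilon$. For small $\epsilon$ this improves the bound $\mathfrak m\le\delta_0$, so the solution is global. Interpolation between \eqref{n2} and $\mathfrak m\le C\epsilon$ proves \eqref{alg}.

\subsection{Exponential decay for $\lambda>0$}\label{sec72}
Assume that there is no eigenvalue with $\re z\ge0$. For the moment let $\mathfrak g$ and $m-m_b$ depend on time, with $C^{s+1}$ norms at most $C\epsilon_1$. Then $\|H\|_s\le C\epsilon_1$. Choose $W_\flat$ with $\Gamma W_\flat=\mathfrak g$ and $\|W_\flat\|_{s+1}\le C\epsilon_1$.

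For tangential $\p^\alpha$ with $|\alpha|\le s-1$, the function $V=\p^\alpha(W-W_\flat)$ solves \eqref{linZ} with $Z=W$. By \eqref{comm}, $\|F\|_1\le C(\|W\|_s^2+\epsilon_1)$. Sum \eqref{dec} over $\alpha$ and use Lemma \ref{lemcalc}:
\begin{multline*}
\|W(t)\|_s^2+\int_0^te^{-b(t-t')}\|W\|_s^2\,\dd t'\\
\le Ce^{-bt}\|W(0)\|_{H^s}^2+C\epsilon_1^2+C\int_0^te^{-b(t-t')}\|W\|_s^4\,\dd t'.
\end{multline*}
For small $\delta_0$ the last integral is absorbed. So for small data the solution is global, and
\begin{equation}\label{n3}
\|W(t)\|_s\le C\big(e^{-bt}\|W(0)\|_{H^s}+\epsilon_1\big).
\end{equation}
With $\epsilon_1=0$ this is \eqref{expo}.

Next let $W_1,W_2$ be solutions that are small in $W^{2,\infty}$ and have the same $\mathfrak g$ and $m$ for $t\ge t_0$. Their difference $V$ solves \eqref{linZ} with $Z=W_1$, and $\|F\|_1$ is at most a small multiple of $\|V\|_1$. The equation shows that $\|V\|_1$, $\|V\|_{1,\tn}$ and $\|V\|_{H^1}$ are equivalent. So \eqref{dec} gives
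\begin{equation}\label{n4}
\|(W_1-W_2)(t)\|_1\le Ce^{-b(t-t_0)}\|(W_1-W_2)(t_0)\|_{H^1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
Multiply the stationary perturbations $\mathfrak g$ and $m-m_b$ by a smooth function of $t$ that vanishes near $0$ and equals one for $t\ge1$. The initial value $W(0)=0$ is compatible with these data, and \eqref{n3} gives a global solution with $\|W\|_s\le C\epsilon_1$. Apply \eqref{n4} to $W$ and its forward time translates. It shows that $(W(t),\p_tW(t))$ converges in $H^1\times L^2$ as $t\to\infty$. The limit of $\p_tW$ must be zero. So the limit $W_*$ of $W$ is a stationary solution, with $\|W_*\|_{H^s}\le C\epsilon_1$. Its uniqueness and the remaining assertions follow from \eqref{n3} and \eqref{n4}.
\end{proof}

\subsection{Nonlinear instability}

\begin{lemma}\label{lemins}
For any $\lambda$, if $U_b$ has an eigenvalue $z_0$ with $\kappa_0=\re z_0>0$, then it is nonlinearly unstable.
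\end{lemma}

\begin{proof}
Let $V_1\not\equiv0$ be the real part of a symmetric mode \eqref{mode} with $z=z_0$. Let $\mathcal C_j$ be the space of finite sums of functions
\[
F=t^ie^{z_1t}e^{\ii\eta\cdot y}\hat F(x),\qquad i\in\{0,1,2,\dots\},\quad\re z_1=j\kappa_0,\quad\hat F\in C^\infty([0,l]).
\]
For such an $F$, Section \ref{seceig} shows that
\[
V=e^{\ii\eta\cdot y}\operatorname*{Res}_{z=z_1}\frac{i!\,e^{zt}}{(z-z_1)^{i+1}}(z-L_\eta)^{-1}\hat F
\]
belongs to $\mathcal C_j$ and solves $\p_tV-LV=F$, $\Gamma V=0$. This is so even if $z_1$ is an eigenvalue. If $F\in\mathcal C_j$ is real and symmetric, we make $V$ so by taking the real part and averaging over the reflections.

Products of elements of $\mathcal C_i$ and $\mathcal C_j$ lie in $\mathcal C_{i+j}$. Given $j_0\ge2$, expand $\cP$ by Taylor's formula. We can then choose real symmetric $V_j\in\mathcal C_j$ successively, for $2\le j\le j_0$, so that for $W^a=V_1+\dots+V_{j_0}$ the terms of $\cP(W^a)$ in $\mathcal C_2,\dots,\mathcal C_{j_0}$ cancel. For some $t_1<0$ and all $t\le t_1$,
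\begin{equation}\label{n5}
\Gamma W^a=0,\qquad\|W^a-V_1\|_{s+1}\le e^{3\kappa_0t/2},\qquad\|\cP(W^a)\|_s\le e^{j_0\kappa_0t}.
\end{equation}

Let $\chi(t)$ be smooth, equal to one for $t\le1/2$ and to zero for $t\ge1$. For $t_0<t_1-1$, solve
\[
\cP(W)=\chi(t-t_0)\cP(W^a),\qquad\Gamma W=0,\qquad W(t_0)=W^a(t_0).
\]
The data are compatible, the solution is symmetric, and $W=W^a$ near $t_0$. The difference $V=W-W^a$ solves \eqref{linZ} with $Z=W$. As long as $\|W\|_s+\|W^a\|_{s+1}\le\delta_0$, we have
\[
\|F\|_s\le C\delta_0\|V\|_s+C\|\cP(W^a)\|_s.
\]
Let $\cE_s(V)$ be the sum of the energies of the tangential derivatives of $V$ up to order $s$. Lemmas \ref{lemen} and \ref{lemcalc} give
\[
\|V\|_s^2\le C\cE_s(V)+Ce^{2j_0\kappa_0t},\qquad\frac\dd{\dd t}\cE_s(V)\le K\cE_s(V)+Ce^{2j_0\kappa_0t},
\]
with $K$ independent of $j_0$ and $t_0$. Fix $j_0$ with $2j_0\kappa_0>K$. Then $\|V(t)\|_s\le Ce^{j_0\kappa_0t}$, uniformly in $t_0$. After decreasing $t_1$, independently of $t_0$, a continuity argument shows that $W$ exists on $[t_0,t_1]$ and satisfies
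\[
\|W(t)-V_1(t)\|_s\le Ce^{3\kappa_0t/2}.
\]

The function $e^{-\kappa_0t}V_1$ is periodic or constant in $t$, and is not identically zero. So there is $t_2\le t_1$ such that
\[
\|W(t_2)\|\ge\tfrac12\|V_1(t_2)\|>0\qquad\text{for all }t_0<t_2-1.
\]
On $[t_0+1,t_2]$ the function $W$ solves the unforced problem, and $\|W(t_0+1)\|_{H^s}\le Ce^{\kappa_0t_0}$. Translating time and letting $t_0\to-\infty$ proves the lemma.
\end{proof}

\subsection{Proof of main theorem}
Part i) was proved in Section \ref{sec71}. In part ii), the finiteness assertion is in Lemma \ref{lemdec}, and the instability is Lemma \ref{lemins}. Estimate \eqref{expo} was proved in Section \ref{sec72}, and \eqref{flux} is sufficient by Lemma \ref{lemexp}. Part iii) follows from Lemmas \ref{lemgrow} and \ref{lemins}. \qed

\begin{thebibliography}{99}
\bibitem{BLR} C. Bardos, G. Lebeau, J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.
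\bibitem{BC} G. Bastin, J.-M. Coron, \emph{Stability and Boundary Stabilization of 1-D Hyperbolic Systems}, Birkh\"auser, 2016.
\bibitem{BS} S. Benzoni-Gavage, D. Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.
\bibitem{BH} N. Burq, M. Hitrik, Energy decay for damped wave equations on partially rectangular domains, \emph{Math. Res. Lett.} 14 (2007), 35--47.
\bibitem{CM} D. Christodoulou, S. Miao, \emph{Compressible Flow and Euler's Equations}, International Press, 2014.
\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{GLY} J. Gao, L. Liu, H. Yuan, On stability of transonic shocks for stationary Rayleigh flows in two-dimensional ducts, \emph{SIAM J. Math. Anal.} 52 (2020), 5287--5337.
\bibitem{GY} J. Gao, H. Yuan, Stability of stationary subsonic compressible Euler flows with mass-additions in two-dimensional straight ducts, arXiv:2202.03855.
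\bibitem{Gra} M. Grassin, Global smooth solutions to Euler equations for a perfect gas, \emph{Indiana Univ. Math. J.} 47 (1998), 1397--1432.
\bibitem{GL} J. M. Greenberg, T.-T. Li, The effect of boundary damping for the quasilinear wave equation, \emph{J. Differential Equations} 52 (1984), 66--75.
\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.
\bibitem{GT} Y. Guo, I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 459--531.
\bibitem{GW} Y. Guo, Y. Wang, Stability of inflow problem for hyperbolic systems, arXiv:2604.17334.
\bibitem{Hen} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, \emph{Proc. Amer. Math. Soc.} 118 (1993), 627--634.
\bibitem{LP} P. D. Lax, R. S. Phillips, Local boundary conditions for dissipative symmetric linear differential operators, \emph{Comm. Pure Appl. Math.} 13 (1960), 427--455.
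\bibitem{Li} T.-T. Li, \emph{Global Classical Solutions for Quasilinear Hyperbolic Systems}, Masson and Wiley, 1994.
\bibitem{OS} M. Ohnawa, M. Suzuki, Asymptotic stability of transonic steady nozzle flows, arXiv:2610.33951.
\bibitem{OSu} J. Oliger, A. Sundstr\"om, Theoretical and practical aspects of some initial boundary value problems in fluid dynamics, \emph{SIAM J. Appl. Math.} 35 (1978), 419--446.
\bibitem{QYZ} P. Qu, H. Yu, X. Zhang, Subsonic time-periodic solution to compressible Euler equations with damping in a bounded domain, arXiv:2207.13433.
\bibitem{RM} J. Rauch, F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, \emph{Trans. Amer. Math. Soc.} 189 (1974), 303--318.
\bibitem{RXX} J. Rauch, C. Xie, Z. Xin, Global stability of steady transonic Euler shocks in quasi-one-dimensional nozzles, \emph{J. Math. Pures Appl.} 99 (2013), 395--408.
\bibitem{RZ} L. M. Rodrigues, K. Zumbrun, Linear damping estimates for periodic roll wave solutions of the inviscid Saint-Venant equations and related systems of hyperbolic balance laws, arXiv:2504.12804.
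\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.
\bibitem{Sid} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, \emph{Comm. Math. Phys.} 101 (1985), 475--485.
\bibitem{STW} T. C. Sideris, B. Thomases, D. Wang, Long time behavior of solutions to the 3D compressible Euler equations with damping, \emph{Comm. Partial Differential Equations} 28 (2003), 795--816.
\bibitem{WX} S. Weng, Z. Xin, Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations, arXiv:2304.02429.
\bibitem{YY} H. Yang, W.-A. Yong, Feedback boundary control of 2-D hyperbolic systems with relaxation, arXiv:2310.09707.
\bibitem{YuZ} H. Yu, Z. Zhang, Subsonic time-periodic solutions to radially symmetric spiral flows in an annulus, arXiv:2607.18701.
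\bibitem{YZ} H. Yuan, Q. Zhao, Subsonic flows passing a duct for three-dimensional steady compressible Euler system with friction, arXiv:1711.11431.
\end{thebibliography}
\end{document}
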